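\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\co{\mathcal O}
\def\ve{\varepsilon}
\def\Ztr{\Z^{\mathrm{tr}}}
\def\Qtr{\Q^{\mathrm{tr}}}
\def\bef{\vartriangleleft}
\def\befeq{\trianglelefteq}

\begin{document}

\title[Addition, multiplication and decidability]
{Addition, multiplication and decidability\\ in semigroups of totally positive integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the additive semigroup of totally positive integers of a totally real number field has decidable first-order theory exactly when the degree is at most two. In all higher degrees, one and the same formula recovers the multiplication from the addition. We also show that each totally real number field is characterized by a single sentence about its semigroup, and we establish undecidability for a broad class of irrational polyhedral cones and for the semigroup of all totally positive algebraic integers.
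\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

How much arithmetic can be expressed by addition alone? For the positive rational integers, the answer has been known since 1929, when Presburger \cite{Pr} found an algorithm that decides every first-order statement about their addition. Once multiplication is allowed, no such algorithm exists, by the work of G\"odel and Church. In particular, multiplication cannot be defined from addition.

Julia Robinson extended the negative half of this picture to the ring of integers $\co_K$ of every number field $K$ in 1959 \cite{Ro1}, and to the ring $\Ztr$ of all totally real algebraic integers in 1962 \cite{Ro2}.

\medskip

If $K$ is totally real, then the counterpart of Presburger's structure is the semigroup $(\co_K^+,+)$ of totally positive integers. It is much more intricate than the positive rational integers: for $K\neq\Q$ it has infinitely many \emph{indecomposables}, i.e., elements that are not sums of two others. These were used by Siegel \cite{Si} in 1945 to study sums of squares, were determined in real quadratic fields by Dress and Scharlau \cite{DS}, and are central to the recent proof of Kitaoka's Conjecture by Kala, Kominers, Oller, and Yatsyna \cite{KKOY}.

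Hejda and Kala \cite{HK} discovered that the abstract semigroup $\co_K^+$ determines a real quadratic field $K$, and asked about higher degrees. Kala and Roy \cite{KR} answered their question by proving that $\co_K^+\simeq\co_L^+$ always implies $K\simeq L$. Their proof embeds the semigroup in a real vector space and reads the field off from the extreme rays of the cone that it spans. These rays contain no element of the semigroup, and the procedure is not a first-order one.

This leaves three questions, which to our knowledge have not been treated before. Does Presburger's theorem extend to $\co_K^+$? Can the multiplication be \emph{defined} inside the semigroup? And is $K$ determined already by the first-order theory of $\co_K^+$?

\medskip

Our main result answers all three.

\begin{theorem}\label{thm:main}
Let $K$ be a totally real number field of degree $d$. Then
\begin{itemize}
\item the first-order theory of $(\co_K^+,+)$ is decidable if and only if $d\leq 2$,
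\item multiplication is definable with parameters in $(\co_K^+,+)$ if and only if $d\geq 3$, and then the only parameter needed is $1$,
\item there is a sentence $\Phi_K$ such that, for every totally real number field $L$, the semigroup $(\co_L^+,+)$ satisfies $\Phi_K$ if and only if $L\simeq K$.
\end{itemize}
\end{theorem}

The last part strengthens the theorem of Kala and Roy from isomorphism to elementary equivalence. In the second part a parameter is unavoidable, because multiplication by a totally positive unit is an automorphism of the semigroup.

The heart of the matter is the following statement, which is uniform both in the field and in its degree.

\begin{theorem}\label{thm:formula}
There is a formula $\Pi(x_1,x_2,x_3,x_4)$ in the language $\{+\}$, without parameters, with the following property. If $\co$ is an order in a totally real number field of any degree $d\geq 3$ and $\alpha,\beta,\gamma,\delta\in\co^+$, then $\Pi(\alpha,\beta,\gamma,\delta)$ holds in $(\co^+,+)$ if and only if $\alpha\beta=\gamma\delta$.
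\end{theorem}

The boundary between degrees two and three is familiar from the theory of richer structures. Hieronymi and Tychonievich \cite{HT} proved that $(\R,<,+,\Z,a\Z,b\Z)$ defines multiplication whenever $1,a,b$ are linearly independent over $\Q$. Hieronymi \cite{Hi2} showed that $(\R,<,+,\Z)$ stays decidable when one adds multiplication by the scalars from a real quadratic field, and Hieronymi, Nguyen, and Pak \cite{HNP} proved that Presburger arithmetic with a non-quadratic irrational scalar is undecidable. In all these structures, the subgroup $\Z$ and the irrational scales are part of the language. In $\co_K^+$ neither is given, and so these undecidability results do not apply to it.

We first recover the individual real embeddings from the addition in Section \ref{sec:emb}. This is enough to deal with quadratic fields in Section \ref{sec:quadr}. In degree at least three, we consider the integers lying in a tube around one coordinate axis of the Minkowski space. One embedding arranges them in a sequence, the second one is used to select finitely many terms of this sequence, and the third one stores in the selected terms an arbitrary finite list of real numbers, to any required precision (Section \ref{sec:tracks}). The idea of selecting terms by means of best one-sided approximations is due to Hieronymi \cite{Hi1} and Hieronymi--Tychonievich \cite{HT}; we give a self-contained version in which the codes are lattice points instead of real numbers. Finite lists allow us to count, and in Section \ref{sec:mult} we use this to compare ratios in the manner of Eudoxus.

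\medskip

This argument uses neither the units nor a description of the indecomposables, which is the reason for its uniformity. It also applies well beyond number fields, as we show in Section \ref{sec:other}.

\begin{theorem}\label{thm:cones}
Let $\mathcal C\subset\R^d$ be a closed polyhedral cone with non-empty interior that contains no line. If some extreme ray of $\mathcal C$ does not lie in a rational subspace of dimension at most $2$, then the first-order theory of $(\mathcal C\cap\Z^d,+)$ is undecidable.
\end{theorem}

Rational cones and real quadratic fields show that the assumption on the ray cannot be omitted.

In infinite degree, the tubes are no longer sequences. For the largest totally real field we can replace them by capacity theory.

\begin{theorem}\label{thm:tr}
In the additive semigroup of all totally positive algebraic integers, the relation $\alpha\beta=\gamma\delta$ is definable without parameters. The first-order theory of this semigroup is undecidable.
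\end{theorem}

We do not settle the case of a general totally real field of infinite degree.

\section{Preliminaries}\label{sec:prel}

Let $K$ be a totally real number field of degree $d$ with embeddings $\sigma_1,\dots,\sigma_d:K\hookrightarrow\R$, and let $\co$ be an order in $K$. We write $\alpha\succ\beta$ if $\sigma_i(\alpha)>\sigma_i(\beta)$ for all $i$, and we put $\co^+=\{\alpha\in\co\mid\alpha\succ0\}$. Under $(\sigma_1,\dots,\sigma_d)$, the order $\co$ becomes a lattice in $\R^d$. In particular, it has elements of all signatures.

If $\Lambda\subset\R^d$ is a lattice, then a subspace is \emph{rational} if it is spanned by vectors from $\Lambda$. We use Kronecker's theorem in the following form (see, e.g., \cite[Chapter III]{Ca}).

\begin{lemma}\label{lem:kron}
Let $0\neq r\in\R^d$ and let $W$ be the smallest rational subspace containing $r$. For all $w\in W$, $\ve>0$, and $X>0$, there are a real number $s>X$ and a vector $t\in W\cap\Lambda$ such that $|t-w-sr|<\ve$.
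\end{lemma}

\begin{lemma}\label{lem:dense}
Assume that $d\geq2$. Let $1\leq k\leq d$ and $X>0$, and let $J_i\subset\R$ be non-empty open intervals for $i\neq k$. Then there is $\alpha\in\co$ such that $\sigma_k(\alpha)>X$ and $\sigma_i(\alpha)\in J_i$ for all $i\neq k$. In particular, $\sigma_i(\co^+)$ is dense in $(0,\infty)$ for every $i$.
\end{lemma}

\begin{proof}
As the trace form is non-degenerate, each rational hyperplane has an equation $\sum_i\sigma_i(\xi)x_i=0$ with $\xi\in K^\times$. None of its coefficients vanishes, and so it does not contain the $k$th standard basis vector $r$. Hence Lemma \ref{lem:kron} applies with $W=\R^d$.
\end{proof}

\medskip

All our formulas are first-order, and they contain no parameters unless we say so.

Each element of $\co$ is a difference $\alpha-\beta$ with $\alpha,\beta\in\co^+$. Two such differences $\alpha-\beta$ and $\alpha'-\beta'$ are equal if and only if $\alpha+\beta'=\alpha'+\beta$, and $\alpha-\beta\succ0$ if and only if $\alpha=\beta+\gamma$ for some $\gamma\in\co^+$. Thus every formula about the partially ordered group $(\co,+,\succ)$ can be rewritten as a formula about $(\co^+,+)$, in a way that does not depend on $\co$. We will therefore freely work in the group. Note that the statement ``the degree equals $d$'' is expressed by a sentence, namely, that $\co/2\co$ has $2^d$ elements.

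The passage to the group works equally well for $\co=\Ztr$, and so does the next Lemma.

\begin{lemma}\label{lem:ring}
Assume that a formula $\Pi$ defines the relation $\alpha\beta=\gamma\delta$ in $(\co^+,+)$. Then to each sentence $\varphi$ in the language of rings we can effectively attach a sentence $\varphi^*$, depending only on $\varphi$ and $\Pi$, such that $\varphi$ holds in the ring $\co$ if and only if $\varphi^*$ holds in $(\co^+,+)$.
\end{lemma}

\begin{proof}
An element $e\in\co^+$ is a unit if and only if for all $\alpha,\beta\in\co^+$ there is $\gamma\in\co^+$ with $\alpha\beta=\gamma e$. For such $e$, the operation $x\circ y=xy/e$ is definable from $e$ on $\co^+$, and hence on $\co$ by bilinearity. The map $x\mapsto ex$ is a ring isomorphism from $\co$ onto $(\co,+,\circ)$. We let $\varphi^*$ say that $\varphi$ holds in $(\co,+,\circ)$ for some unit $e\in\co^+$.
\end{proof}

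\section{Real embeddings from the addition}\label{sec:emb}

The semigroup gives us only the intersection $\succ$ of $d$ linear orders. Let us separate them. For $b,x,y\in\co$, define
\begin{equation}\label{eq:order}
x<_by\quad\Longleftrightarrow\quad\exists w\ \big(w\succ0\ \wedge\ \neg(w\succ b)\ \wedge\ w\succ b+x-y\big).
\end{equation}

\begin{lemma}\label{lem:order}
Assume that $d\geq2$. Then $x<_by$ if and only if there is an index $i$ such that $\sigma_i(b)>0$ and $\sigma_i(x)<\sigma_i(y)$.
\end{lemma}

\begin{proof}
Let $w$ be as in \eqref{eq:order}. For some $i$ we have $0<\sigma_i(w)\leq\sigma_i(b)$. Then $\sigma_i(b+x-y)<\sigma_i(w)\leq\sigma_i(b)$, and so $\sigma_i(x)<\sigma_i(y)$.

Conversely, given such an index $i$, Lemma \ref{lem:dense} provides $w\in\co$ with
\[
\max\{0,\sigma_i(b+x-y)\}<\sigma_i(w)<\sigma_i(b)
\]
whose other conjugates are as large as we wish. This $w$ satisfies \eqref{eq:order}.
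\end{proof}

Let us call $b\in\co$ a \emph{selector} if $\sigma_i(b)>0$ for exactly one $i$, and let us then write $\sigma_b=\sigma_i$. Every embedding arises in this way, and for a selector $b$ the relation $x<_by$ means that $\sigma_b(x)<\sigma_b(y)$.

Since $\co$ has elements of all signatures, $b$ is a selector if and only if
\[
0<_bb\ \wedge\ \neg\exists x\ (x<_b0\ \wedge\ 0<_bx).
\]
Two selectors $b,b'$ satisfy $\sigma_b=\sigma_{b'}$ if and only if $0<_bb'$. Thus for $d\geq 2$ we can quantify over the embeddings and compare elements in each of them, by formulas that depend neither on $\co$ nor on $d$.

\section{Real quadratic fields}\label{sec:quadr}

In this Section we prove Theorem \ref{thm:main} in degrees $d\leq2$. The decidability is a direct consequence of the following theorem of Hieronymi \cite{Hi2}: \emph{if $F\subset\R$ is a quadratic field, then the expansion of $(\R,<,+,\Z)$ by the maps $x\mapsto cx$, $c\in F$, has decidable theory.}

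\begin{proposition}\label{pr:decid}
If $d\leq2$, then $(\co_K^+,+)$ has decidable theory, and its multiplication is not definable, even with parameters.
\end{proposition}

\begin{proof}
For $d=1$ this is Presburger's theorem. Let $d=2$ and $\co_K=\Z[\omega]$. The semigroup is isomorphic to
\[
\{(m,n)\in\Z^2\mid m+n\sigma_1(\omega)>0,\ m+n\sigma_2(\omega)>0\},
\]
which is definable in Hieronymi's structure for $F=\sigma_1(K)$. Hence its theory is decidable.

Each individual pair $(m,n)$ is also definable there. Thus a definition of multiplication with parameters, restricted to the pairs $(m,0)$, would define the multiplication of positive integers in Hieronymi's structure. This contradicts its decidability.
\end{proof}

To characterize $K$ by a sentence, we use the relations between consecutive indecomposables, on which the proof of Hejda and Kala \cite{HK} is also based. Let us recall where they come from.

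Let $d=2$. Two distinct indecomposables are incomparable with respect to $\succ$, and so $\sigma_2$ decreases on them as $\sigma_1$ increases. Hence only finitely many indecomposables lie between two given ones. Multiplication by a totally positive unit $\ve$ with $\sigma_1(\ve)>1$ permutes the indecomposables and preserves their order. Thus they form a sequence $(\beta_j)_{j\in\Z}$, increasing in $\sigma_1$, and $\beta_{j+p}=\ve\beta_j$ for some $p\geq1$ and all $j$.

The triangle with vertices $0,\beta_j,\beta_{j+1}$ contains no further lattice point $\gamma$. Indeed, such a point would be totally positive, and any indecomposable summand $\beta$ of $\gamma$ (possibly $\gamma$ itself) would satisfy $\sigma_1(\beta)<\sigma_1(\beta_{j+1})$ and $\sigma_2(\beta)<\sigma_2(\beta_j)$, so that it would lie strictly between $\beta_j$ and $\beta_{j+1}$. Therefore all the pairs $(\beta_j,\beta_{j+1})$ are bases of $\co_K$. As they have the same orientation, we get
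\begin{equation}\label{eq:rec}
\beta_{j-1}+\beta_{j+1}=v_j\beta_j
\end{equation}
with positive integers $v_j$ that satisfy $v_{j+p}=v_j$.

\begin{proposition}\label{pr:sentence}
If $d\leq2$, then there is a sentence $\Phi_K$ as in Theorem $\ref{thm:main}$.
\end{proposition}

\begin{proof}
For $K=\Q$ it suffices to say that the degree is $1$. For $d=2$, let $\Phi_K$ say that the degree is $2$ and that there is a selector $b$ with the following property: whenever $\gamma_0<_b\dots<_b\gamma_{p+2}$ are consecutive indecomposables, there is $j\in\{0,\dots,p-1\}$ such that
\[
\gamma_{i-1}+\gamma_{i+1}=v_{i+j}\gamma_i\qquad\text{for }1\leq i\leq p+1.
\]
By \eqref{eq:rec}, this sentence holds in $\co_K^+$.

Assume that it holds in $\co_L^+$. Then $L$ is quadratic. Let $(\gamma_j)_{j\in\Z}$ be its indecomposables ordered by $<_b$, and let $v'_j$ be the corresponding coefficients in \eqref{eq:rec}. Each block of $p+1$ consecutive terms of $(v'_j)$ occurs in $(v_j)$. Hence $(v'_j)$ has period $p$, and after shifting the indices we have $v'_j=v_j$ for all $j$.

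The $\Q$-linear bijection $\psi:K\to L$ given by $\beta_0\mapsto\gamma_0$, $\beta_1\mapsto\gamma_1$ therefore maps each $\beta_j$ to $\gamma_j$. A suitable power $\eta$ of a non-trivial totally positive unit of $L$ satisfies $\eta\gamma_j=\gamma_{j+kp}$ for some $k\geq1$ and all $j$. Then $\psi(\ve^kx)=\eta\psi(x)$ for all $x\in K$, and so $\ve^k$ and $\eta$ have the same characteristic polynomial. Since $\ve^k\notin\Q$, we conclude that $L\simeq K$.
\end{proof}

\section{Tracks and finite sequences}\label{sec:tracks}

We now describe our general method, in a setting that will cover both number fields and polyhedral cones.

Let $\Lambda$ be an abelian group, let $\lambda,\mu:\Lambda\to\R$ be homomorphisms, and let $A>0$. By a \emph{track of width $A$} we mean a subset $T\subset\Lambda$ with a linear order $\bef$ such that
\begin{enumerate}
\item each element of $T$ has only finitely many predecessors,
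\item $\mu$ is injective on $T$,
\item $\{(\lambda(t),\mu(t))\mid t\in T\}$ is a dense subset of $(0,A)\times(0,B)$ for some $B>0$.
\end{enumerate}
The words ``first'', ``last'', and ``consecutive'' will refer to $\bef$.

\subsection{Records}

For $z\in T$, the set of \emph{records} of $z$ is
\[
H(z)=\{h\in T\mid \mu(h)\leq\mu(z),\text{ and no }t\bef h\text{ satisfies }\mu(h)<\mu(t)\leq\mu(z)\}.
\]
These are the successive best approximations to $\mu(z)$ from below. We have $z\in H(z)$. No $h$ with $z\bef h$ is a record, as we see by taking $t=z$ and using (2). Thus $H(z)$ is finite and $z$ is its last element.

The next Lemma says that a small increase of $\mu(z)$ keeps all the old records.

\begin{lemma}\label{lem:extend}
Let $z,\tilde z,m\in T$ satisfy $z\befeq m$ and $\mu(z)<\mu(\tilde z)$. Put $J=(\mu(z),\mu(\tilde z)]$, and assume that $\mu(t)\notin J$ for all $t\befeq m$. Then
\begin{enumerate}
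\item[(a)] $m\bef\tilde z$ and $\{h\in H(\tilde z)\mid h\befeq m\}=H(z)$,
\item[(b)] if $\tilde z$ is the first element of $T$ whose $\mu$-value lies in $J$, then $H(\tilde z)=H(z)\cup\{\tilde z\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $m\bef\tilde z$, since $\mu(\tilde z)\in J$. For $t\befeq m$, the conditions $\mu(t)\leq\mu(z)$ and $\mu(t)\leq\mu(\tilde z)$ are equivalent. Whether an element $h\befeq m$ is a record depends only on such $t$, and all the records of $z$ are $\befeq m$.

(b) Suppose that $h\in H(\tilde z)$ and $m\bef h\bef\tilde z$. Then $\mu(h)\notin J$ and $h\neq z$, and so $\mu(h)<\mu(z)$. Now $t=z$ shows that $h\notin H(\tilde z)$, a contradiction.
\end{proof}

\subsection{Storing real numbers}

Part (b) lets us control the number of records, but not their $\lambda$-values. Part (a) lets us prescribe the $\lambda$-value of the last record, at the price of creating unwanted records before it. We will thus use the records of one element as indices, at which we read off the records of other elements.

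For $z,h\in T$, let $z[h]$ denote the last element of $H(z)$ that is $\befeq h$, if there is one. Note that $z[h]=z$ whenever $z\befeq h$.

\begin{proposition}\label{pr:coding}
Let $n\geq0$ and let $I_0,\dots,I_n,I'_0,\dots,I'_n\subset(0,A)$ be non-empty open intervals. Then there are $w,z,z'\in T$ with $z,z'\befeq w$ such that $H(w)$ has exactly $n+1$ elements $h_0\bef\dots\bef h_n$, all $z[h_k]$ and $z'[h_k]$ exist, and
\[
\lambda(z[h_k])\in I_k,\qquad\lambda(z'[h_k])\in I'_k\qquad\text{for }0\leq k\leq n.
\]
\end{proposition}

\begin{proof}
We proceed by induction on $n$. For $n=0$, use (3) to choose $z,z'$ with $\lambda(z)\in I_0$ and $\lambda(z')\in I'_0$. By (1), there is $\ve>0$ such that $\mu(t)>\ve$ whenever $t\befeq z$ or $t\befeq z'$. Let $w$ be the first element with $\mu(w)<\ve$. Then $z,z'\bef w$ and $H(w)=\{w\}$, as required.

Assume now that $w,z,z'$ have been found for the intervals with indices $\leq n$. By (1), there is $\ve>0$ such that $(\mu(z),\mu(z)+\ve)$ lies in $(0,B)$ and contains no $\mu(t)$ with $t\befeq w$. By (3), there is $\tilde z\in T$ with
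\[
\lambda(\tilde z)\in I_{n+1},\qquad\mu(z)<\mu(\tilde z)<\mu(z)+\ve.
\]
Lemma \ref{lem:extend}(a) with $m=w$ gives $\tilde z[h_k]=z[h_k]$ for $0\leq k\leq n$. In the same way we obtain $\tilde z'$ from $z'$ and $I'_{n+1}$.

Let $m$ be the last of the elements $w,\tilde z,\tilde z'$. Choose $\ve'>0$ such that $(\mu(w),\mu(w)+\ve')$ lies in $(0,B)$ and contains no $\mu(t)$ with $t\befeq m$. Let $\tilde w$ be the first element whose $\mu$-value lies in this interval. By Lemma \ref{lem:extend} we have $m\bef\tilde w$ and $H(\tilde w)=H(w)\cup\{\tilde w\}$. Finally, $\tilde z[\tilde w]=\tilde z$ and $\tilde z'[\tilde w]=\tilde z'$, and so the triple $\tilde w,\tilde z,\tilde z'$ has all the required properties.
\end{proof}

\subsection{Counting}

For $x,y,u,v\in\Lambda$, let $\Theta(x,y,u,v)$ be the statement that there are $w,z,z'\in T$ such that
\begin{itemize}
\item $H(w)$ has at least two elements, and $z[h]$, $z'[h]$ exist for all $h\in H(w)$,
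\item any two consecutive elements $h\bef h^+$ of $H(w)$ satisfy
\[
\lambda(z[h^+]-z[h])>\lambda(x),\qquad\lambda(z'[h^+]-z'[h])<\lambda(y),
\]
\item the first element $h_0$ of $H(w)$ satisfies
\[
\lambda(z[w]-z[h_0])<\lambda(u),\qquad\lambda(z'[w]-z'[h_0])>\lambda(v).
\]
\end{itemize}
This is a first-order formula in $+$, $T$, $\bef$, and the relations $\lambda(s)<\lambda(t)$ and $\mu(s)<\mu(t)$. It is the same formula for all tracks.

\begin{proposition}\label{pr:count}
Consider the condition
\begin{equation}\label{eq:count}
n\lambda(x)<\lambda(u)\quad\text{and}\quad n\lambda(y)>\lambda(v)\qquad\text{for some integer }n\geq1.
\end{equation}
Then $\Theta(x,y,u,v)$ implies \eqref{eq:count}. The converse holds if $\lambda(x),\lambda(y)>0$ and $\lambda(u),\lambda(v)\in(0,A)$.
\end{proposition}

\begin{proof}
If $\Theta$ holds, then we obtain \eqref{eq:count} with $n=\#H(w)-1$ by summing over the consecutive pairs.

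Conversely, let $n$ be as in \eqref{eq:count}. Choose positive real numbers $s,s'$ with
\[
\lambda(x)<s<\frac{\lambda(u)}n,\qquad\frac{\lambda(v)}n<s'<\min\Big\{\lambda(y),\frac An\Big\},
\]
and then $a>0$ such that $a+ns<A$ and $a+ns'<A$. We apply Proposition \ref{pr:coding} to intervals $I_k$ around $a+ks$ and $I'_k$ around $a+ks'$. As all the inequalities in $\Theta$ are strict, they hold once these intervals are short enough.
\end{proof}

\section{Multiplication in degree at least three}\label{sec:mult}

Let $\co$ be an order in a totally real field of degree $d\geq3$.

\subsection{Tubes are tracks}

Let $b_1,b_2,b_3$ be selectors of three distinct embeddings; this is where we need $d\geq3$. For $c\in\co^+$, consider the tube
\[
T=\{t\in\co^+\mid t<_bc\text{ for every selector }b\text{ with }\sigma_b\neq\sigma_{b_3}\}.
\]
We order it by $<_{b_3}$, and we put $\lambda=\sigma_{b_1}$ and $\mu=\sigma_{b_2}$.

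This is a track of width $\lambda(c)$. Indeed, the predecessors of an element are lattice points in a bounded box, embeddings are injective, and (3) holds with $B=\mu(c)$ by Lemma \ref{lem:dense}. By Section \ref{sec:emb}, the corresponding statement $\Theta(x,y,u,v)$ is a formula about $(\co,+,\succ)$ with the additional free variables $b_1,b_2,b_3,c$.

For a selector $b$, let $R_b(x,y,u,v)$ say that $\Theta(x,y,u,v)$ holds for $b_1=b$ and some $b_2,b_3,c$ as above. As the width can be arbitrarily large, Proposition \ref{pr:count} shows that for all $x,y,u,v\in\co^+$,
\begin{equation}\label{eq:R}
R_b(x,y,u,v)\quad\Longleftrightarrow\quad nx<_bu\ \text{ and }\ v<_bny\ \text{ for some integer }n\geq1.
\end{equation}

\subsection{Comparing products}

We can now prove our main results.

\begin{proof}[Proof of Theorem $\ref{thm:formula}$]
Let $\alpha,\beta,\gamma,\delta\in\co^+$ and let $b$ be a selector. We have $\sigma_b(\alpha\beta)<\sigma_b(\gamma\delta)$ if and only if there are positive integers $m,n$ such that $\sigma_b(\alpha/\gamma)<m/n<\sigma_b(\delta/\beta)$, i.e., such that
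\[
n\alpha<_bm\gamma\qquad\text{and}\qquad m\beta<_bn\delta.
\]
By Lemma \ref{lem:dense}, these two inequalities hold if and only if there are $s,t\in\co^+$ with $n\alpha<_bs<_bm\gamma$ and $m\beta<_bt<_bn\delta$. Thus \eqref{eq:R} gives
\[
\sigma_b(\alpha\beta)<\sigma_b(\gamma\delta)\quad\Longleftrightarrow\quad\exists s,t\in\co^+\ \big(R_b(\alpha,\delta,s,t)\wedge R_b(\beta,\gamma,t,s)\big).
\]
Let $\Pi$ say that there is no selector $b$ for which $\sigma_b(\alpha\beta)<\sigma_b(\gamma\delta)$ or $\sigma_b(\gamma\delta)<\sigma_b(\alpha\beta)$. This is equivalent to $\alpha\beta=\gamma\delta$, and none of the formulas that we used depends on $\co$ or $d$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
The case $d\leq2$ is covered by Propositions \ref{pr:decid} and \ref{pr:sentence}, so let $d\geq3$.

The formula $\Pi(\alpha,\beta,\gamma,1)$ defines multiplication. The ring $\co_K$ has undecidable theory \cite{Ro1}, and hence so does $(\co_K^+,+)$ by Lemma \ref{lem:ring}.

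Finally, let $f$ be the minimal polynomial of an algebraic integer that generates $K$, and let $\varphi$ be the sentence ``$f$ has a root''. Let $\Phi_K$ say that the degree equals $d$ and that $\varphi^*$ holds. As $\Pi$ is the same for all fields of degree $d$, the semigroup $\co_L^+$ satisfies $\Phi_K$ if and only if $[L:\Q]=d$ and $f$ has a root in $\co_L$, i.e., if and only if $L\simeq K$.
\end{proof}

\section{Other semigroups}\label{sec:other}

\subsection{Polyhedral cones}

Let $\mathcal C$ be as in Theorem \ref{thm:cones}, so that $d\geq3$. Write it as the set of solutions of the inequalities $\ell_j(x)\geq0$, with one linear form $\ell_j$ for each facet. The semigroup $M=\mathcal C\cap\Z^d$ generates $\Z^d$, and so, as in Section \ref{sec:prel}, we may work in the group $\Z^d$ with a predicate for $M$.

\begin{lemma}\label{lem:facet}
For each $i$, the set $\{x\in\Z^d\mid\ell_i(x)>0\}$ is definable with a parameter.
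\end{lemma}

\begin{proof}
Take $r$ in the relative interior of the $i$th facet, so that $\ell_i(r)=0$ and $\ell_j(r)>0$ for $j\neq i$. Perturbing and scaling $-r$, we find $b\in\Z^d$ with $\ell_i(b)>0$ and $\ell_j(b)<0$ for $j\neq i$. We claim that $\ell_i(x)>0$ if and only if
\[
\exists w\ \big(w\in M\ \wedge\ w-b\notin M\ \wedge\ w-b+x\in M\big).
\]
Any such $w$ satisfies $\ell_i(w-b)<0\leq\ell_i(w-b+x)$, and so $\ell_i(x)>0$.

Conversely, let $\ell_i(x)>0$. We need $w\in\Z^d$ such that all $\ell_j(w)$, $j\neq i$, are large and
\[
\ell_i(w)\in J=\big[\max\{0,\ell_i(b-x)\},\ \ell_i(b)\big).
\]
If the group $\ell_i(\Z^d)$ is dense, choose $w_0\in\Z^d$ with $\ell_i(w_0)$ in the interior of $J$. If it is discrete, choose $w_0\in\{0,b-x\}$ so that $\ell_i(w_0)$ is the left endpoint of $J$. By Lemma \ref{lem:kron}, there are $t\in\Z^d$ arbitrarily close to arbitrarily large multiples of $r$. Then $\ell_j(t)$ is large for $j\neq i$, while $\ell_i(t)$ is small, and even zero in the discrete case. Thus $w=w_0+t$ works.
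\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:cones}$]
Let $r$ generate the given extreme ray and let $W$ be the smallest rational subspace containing it, so that $\dim W\geq3$. We can number the forms so that $\ell_1,\dots,\ell_{d-1}$ are linearly independent and vanish at $r$, and $\ell_d(r)>0$. The map $\pi=(\ell_1,\dots,\ell_{d-1})$ has kernel $\R r$, and so we may further assume that $\ell_1,\ell_2$ are linearly independent on $W$. By Lemma \ref{lem:kron},
\begin{equation}\label{eq:denseW}
\{\pi(t)\mid t\in W\cap\Z^d,\ \ell_d(t)>0\}\quad\text{is dense in }\pi(W).
\end{equation}

Let us construct a track with $\lambda=\ell_1$ and $\mu=\ell_2$. The rational subspace spanned by $\Z^d\cap\ker\ell_2$ does not contain $W$, and so it does not contain $r$. Hence $\pi$ is injective on it, and there is $\kappa>0$ such that $\|\pi(t)\|_\infty>2\kappa$ for all non-zero $t\in\Z^d\cap\ker\ell_2$.

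For $3\leq j<d$, put $c_j=0$ if $\ell_j$ vanishes on $W$, and otherwise use \eqref{eq:denseW} to choose $c_j\in\ell_j(\Z^d)\cap(0,\kappa)$. Fix a linear right inverse $\iota:\R^2\to W$ of $(\ell_1,\ell_2)$. For $i=1,2$, choose $c_i\in\ell_i(\Z^d)\cap(0,\kappa)$ so small that $|\ell_j\circ\iota|\leq c_j/2$ on $[0,c_1]\times[0,c_2]$ for all $3\leq j<d$. Put
\[
T=\{t\in\Z^d\mid \ell_d(t)>0,\ \ 0<\ell_i(t)<c_i\text{ for }i=1,2,\ \ |\ell_j(t)|\leq c_j\text{ for }3\leq j<d\}.
\]
By the choice of $\kappa$, the form $\ell_2$ is injective on $T$. We order $T$ by the value of $\ell_d$, breaking ties by $\ell_2$. Condition (1) holds because $\ell_1,\dots,\ell_d$ are linearly independent, and (3) follows from \eqref{eq:denseW}. Thus $T$ is a track of width $c_1$. By Lemma \ref{lem:facet}, it is definable with parameters, and so is the corresponding relation $\Theta$.

Let us view $\Theta$ as a relation on the dense ordered group $G=\ell_1(\Z^d)$, which is a definable quotient of $\Z^d$. Consider the set
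\[
D=\{(x,u)\in G^2\mid0<x\leq u<c_1,\ u/x\in\Z\},
\]
and say that $(x,u)\in D$ \emph{represents} the integer $u/x$. By density, every positive integer is represented. The set $D$ is definable: for $0<x<u<c_1$, Proposition \ref{pr:count} shows that $u/x\notin\Z$ if and only if $\Theta(x,x,u,u-x)$ holds.

If $(x,u)$ and $(y,v)$ represent $k$ and $n$, then $\Theta(x,y,u,v)$ holds if and only if $k\geq n+2$. Since $n$ is determined by the set of all such $k$, the relation of representing the same integer is definable. Finally, $m+n=k$ if and only if $m,n,k$ have representatives of the form $(x,u),(x,v),(x,u+v)$, and $mn=k$ if and only if they have representatives of the form $(x,u),(u,v),(x,v)$.

We have interpreted $(\Z_{>0},+,\cdot)$ in $M$ with parameters. Every structure with this property has undecidable theory, because arithmetic has a finitely axiomatized, essentially undecidable subtheory \cite{TMR}.
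\end{proof}

\subsection{All totally real algebraic integers}

Let $\Qtr$ be the field of all totally real numbers and let $\Omega$ be the profinite space of its embeddings into $\R$. It carries a probability measure $\nu$ for which the set of extensions of an embedding of a number field $F\subset\Qtr$ has measure $1/[F:\Q]$. We regard elements of $\Ztr$ as locally constant functions on $\Omega$; the non-zero ones vanish nowhere.

Applying Lemma \ref{lem:dense} to large number fields, we see that on a clopen set $A\neq\Omega$, every continuous function can be uniformly approximated by elements of $\Ztr$ that are positive outside $A$.

Every clopen set has the form $P(b)=\{\tau\in\Omega\mid\tau(b)>0\}$ for some $b\in\Ztr$. The proof of Lemma \ref{lem:order}, with $w$ constructed in a number field of degree $\geq2$ containing $b,x,y$, shows that $x<_by$ now means that $x<y$ somewhere on $P(b)$. Further, $P(b)\subset P(b')$ if and only if $x<_b0$ implies $x<_{b'}0$ for all $x$. Hence we can quantify over clopen sets, form their Boolean combinations, and say that an inequality holds everywhere on a clopen set.

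By a \emph{step function} we mean a function on $\Omega$ given by a partition into at most three clopen sets and an element of $\Ztr$ on each of them. These functions are uniformly dense in the continuous ones, and we can quantify over them and compare them pointwise. For a positive step function $f$, put $I(f)=\int\log f\,d\nu$.

We need the following theorem. Let $F$ be a totally real number field, let $E_\sigma\subset\R$ be a closed interval for each embedding $\sigma$ of $F$, and let $l$ be the geometric mean of the lengths of these intervals. Then the set
\[
\{p\in\Ztr\mid\tau(p)\in E_{\tau|_F}\text{ for all }\tau\in\Omega\}
\]
is finite if $l<4$ and infinite if $l>4$. For $F=\Q$, the two statements go back to Schur and P\'olya, and to R.~M.~Robinson. In general, they are special cases of Fekete's theorem and of the Fekete--Szeg\H o theorem with local rationality conditions, see Rumely \cite{Ru}.

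\begin{lemma}\label{lem:integral}
The condition $I(f)>\log2$ on a positive step function $f$ is definable.
\end{lemma}

\begin{proof}
Let us say that $f$ \emph{covers} if for every step function $g$ there is $p\in\Ztr$ such that $|p-g|\leq f$ everywhere. This is a first-order condition. By the theorem above, $f$ covers whenever $I(f)>\log2$.

Let us show that $f$ does not cover if $I(f)<\log2$. Choose a non-empty clopen set $A\neq\Omega$ with $I(f)+\nu(A)\log4<\log2$. By the theorem, the set $S$ of all $p\in\Ztr$ such that $|p|\leq4f$ on $A$ and $|p|\leq f$ outside $A$ is finite. Choose distinct points $\tau_p\in A$ for $p\in S$. There is a continuous function $g_0$ on $A$ with $|g_0|=2f$ and $g_0(\tau_p)\,\tau_p(p)\leq0$ for all $p\in S$. Let $g$ be a step function that vanishes outside $A$ and satisfies $|g-g_0|<f$ on $A$. If $|p-g|\leq f$ everywhere, then $p\in S$. But then $|p-g|>f$ at $\tau_p$, a contradiction.

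Therefore $I(f)>\log2$ if and only if some positive step function $f'<f$ covers.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:tr}$]
Let $\Omega=A\sqcup B\sqcup C$ be a partition into non-empty clopen sets. For totally positive $x,s,t\in\Ztr$, put
\[
J(x,s,t)=\int_A\log x\,d\nu+\int_B\log s\,d\nu+\int_C\log t\,d\nu-\log2.
\]
By Lemma \ref{lem:integral}, the condition $J(x,s,t)>0$ is definable in terms of $x,s,t$ and the partition. Let $\alpha,\beta,\gamma,\delta$ be totally positive and put $e=\frac14\int_A\log(\gamma\delta/\alpha\beta)\,d\nu$. We claim that $e>0$ if and only if there are totally positive $s,s',t,t'\in\Ztr$ such that
\begin{equation}\label{eq:four}
J(\alpha,s,t)\leq0,\quad J(\beta,s',t')\leq0,\quad J(\gamma,s,t')>0,\quad J(\delta,s',t)>0.
\end{equation}

The sum of the last two expressions minus the sum of the first two equals $4e$, and so \eqref{eq:four} implies $e>0$. Conversely, let us first treat the integrals of $\log s,\log s'$ over $B$ and of $\log t,\log t'$ over $C$ as independent real variables. The relation just mentioned is then the only constraint on the four expressions, and so we can give them the values $-e,-e,e,e$. Each of the four integrals attains a dense set of values, and hence \eqref{eq:four} can be satisfied when $e>0$.

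If $\alpha\beta\neq\gamma\delta$, then $e\neq0$ for any partition in which $\gamma\delta/\alpha\beta$ is constant on $A$. Thus $\alpha\beta=\gamma\delta$ if and only if there is no partition with $e>0$ or $e<0$, and by the claim and its symmetric version, this is a first-order condition.

The ring $\Ztr$ has undecidable theory \cite{Ro2}, and so the last assertion follows from Lemma \ref{lem:ring}.
\end{proof}

\medskip

Our two constructions rely on opposite properties of the integers: in a number field every box contains finitely many of them, whereas in $\Ztr$ every sufficiently large box contains infinitely many. What happens in between? Is multiplication definable in $(\co_K^+,+)$ for every totally real field $K$ of infinite degree? If so, does one formula work for all of them?

\begin{thebibliography}{KKOY}

\bibitem[Ca]{Ca} J. W. S. Cassels, \emph{An Introduction to Diophantine Approximation}, Cambridge University Press, 1957.

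\bibitem[DS]{DS} A. Dress, R. Scharlau, \emph{Indecomposable totally positive numbers in real quadratic orders}, J. Number Theory \textbf{14} (1982), 292--306.

\bibitem[HK]{HK} T. Hejda, V. Kala, \emph{Additive structure of totally positive quadratic integers}, Manuscripta Math. \textbf{163} (2020), 263--278.

\bibitem[Hi1]{Hi1} P. Hieronymi, \emph{Defining the set of integers in expansions of the real field by a closed discrete set}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2163--2168.

\bibitem[Hi2]{Hi2} P. Hieronymi, \emph{When is scalar multiplication decidable?}, Ann. Pure Appl. Logic \textbf{170} (2019), 1162--1175.

\bibitem[HNP]{HNP} P. Hieronymi, D. Nguyen, I. Pak, \emph{Presburger arithmetic with algebraic scalar multiplications}, Log. Methods Comput. Sci. \textbf{17} (2021), no. 3.

\bibitem[HT]{HT} P. Hieronymi, M. Tychonievich, \emph{Interpreting the projective hierarchy in expansions of the real line}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3259--3267.

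\bibitem[KKOY]{KKOY} V. Kala, S. D. Kominers, M. Oller, P. Yatsyna, \emph{Kitaoka's Conjecture on universal quadratic forms is true}, arXiv:2611.37744.

\bibitem[KR]{KR} V. Kala, R. Roy, \emph{The addition on totally positive integers uniquely determines the totally real number field}, arXiv:2609.09346.

\bibitem[Pr]{Pr} M. Presburger, \emph{\"Uber die Vollst\"andigkeit eines gewissen Systems der Arithmetik ganzer Zahlen, in welchem die Addition als einzige Operation hervortritt}, Comptes Rendus du I Congr\`es des Math\'ematiciens des Pays Slaves, Warsaw, 1929, 92--101.

\bibitem[Ro1]{Ro1} J. Robinson, \emph{The undecidability of algebraic rings and fields}, Proc. Amer. Math. Soc. \textbf{10} (1959), 950--957.

\bibitem[Ro2]{Ro2} J. Robinson, \emph{On the decision problem for algebraic rings}, Studies in Mathematical Analysis and Related Topics, Stanford University Press, 1962, 297--304.

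\bibitem[Ru]{Ru} R. Rumely, \emph{Capacity Theory with Local Rationality: The Strong Fekete--Szeg\H o Theorem on Curves}, Math. Surveys Monogr. \textbf{193}, Amer. Math. Soc., 2013.

\bibitem[Si]{Si} C. L. Siegel, \emph{Sums of $m$th powers of algebraic integers}, Ann. of Math. \textbf{46} (1945), 313--339.

\bibitem[TMR]{TMR} A. Tarski, A. Mostowski, R. M. Robinson, \emph{Undecidable Theories}, North-Holland, 1953.

\end{thebibliography}

\end{document}
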